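\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\begin{center}
{\Large\textbf{On the distribution of the lattice point remainder for dilated polygons}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} lattice points, polygon, continued fraction, lacunary series, central limit theorem}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11P21, 11K60, 60F05, 42A55}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the limit law of the lattice point remainder of $tP$, where $P$ is a fixed convex polygon around the origin and $t$ is chosen uniformly from $[0,T]$. If the slopes of $P$ are badly approximable, then the remainder is asymptotically Gaussian with variance of order $\log T$, whatever the relations between the slopes and the vertices. For quadratic slopes we obtain an asymptotic formula for the variance. For general irrational slopes we prove the central limit theorem under a Lindeberg condition on the partial quotients, strengthened by a factor of $\log \log T$. This factor is optimal: we construct a quadrilateral in which a resonance between the sides destroys the Gaussian limit.
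\end{abstract}

\section{Introduction}

Let $P \subset \mathbb{R}^2$ be a convex polygon with the origin in its interior, whose sides have irrational slopes $\alpha_1, \dots, \alpha_r$. The study of the remainder
\[ R(t) := |tP \cap \Z^2| - t^2 \, \mathrm{area}(P) \]
goes back to the work of Hardy and Littlewood \cite{HL} and Ostrowski \cite{OS} on right triangles. Their methods give $R(t) \ll \log t$ when every slope is badly approximable, that is, when $\inf_{n \ge 1} n \| n \alpha_j \| >0$, where $\| \cdot \|$ is the distance to $\Z$. Khinchin \cite{KH} treated almost every rotation of $P$, and Skriganov \cite{SK} algebraic slopes. Aggarwal and Gorodnik \cite{AG} recently determined the size of the extreme values for almost every lattice.

This paper is about the typical values of $R(t)$. We choose $t$ uniformly from $[0,T]$, keep everything else fixed, and put
\[ \sigma_T^2 := \frac{1}{T} \int_0^T R(t)^2 \, \mathrm{d}t . \]
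For the circle and for smooth ovals, the existence of a limit law in this model is due to Heath-Brown \cite{HB} and Bleher \cite{BL}. For polygons only special cases have been understood. Beck \cite{BE1,BE2} proved central limit theorems for $\sum_{n \le N} (\{ n \alpha \} -1/2)$ with quadratic $\alpha$, and for related counts in regions such as right triangles and tilted squares, in which a single quadratic irrational appears. His results on Birkhoff sums were extended by Bromberg and Ulcigrai \cite{BU} to badly approximable rotations, by Borda \cite{BO} to functions of bounded variation over certain quadratic rotations, and by Dolgopyat and Sarig \cite{DS} to local limit theorems. All of these concern one rotation at a time. Other limit laws use more randomness: independent side lengths of a box in an algebraic lattice in Levin \cite{LE}, and a random lattice in Trevisan \cite{TR}.

A general polygon involves several rotations driven by the same parameter $t$. Their continued fractions need have nothing in common, and their contributions need not be independent. To our knowledge no limit law was known in this situation, even for a triangle with slopes from three different quadratic fields. We solve the problem for all polygons with badly approximable slopes.

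\begin{thm}\label{badthm}
If $\alpha_1, \dots, \alpha_r$ are badly approximable, then $\log T \ll \sigma_T^2 \ll \log T$ for large $T$, and for every $x \in \mathbb{R}$,
\begin{equation}\label{CLT}
\frac{1}{T} \, \mathrm{meas} \left\{ 0 \le t \le T \, : \, \frac{R(t)}{\sigma_T} \le x \right\} \to \int_{-\infty}^x \frac{e^{-z^2/2}}{\sqrt{2 \pi}} \, \mathrm{d}z \qquad \textrm{as } T \to \infty .
\end{equation}
\end{thm}

\noindent The vertices are arbitrary, and the slopes may be equal or dependent in any way. By a theorem of Davenport \cite{DA}, every convex polygon around the origin satisfies the hypothesis after a suitable, arbitrarily small rotation.

For quadratic slopes the variance has an asymptotic formula. Beck \cite[Proposition 3.2]{BE2} showed that for every quadratic irrational $\alpha$ the limit
\[ c(\alpha) := \lim_{T \to \infty} \frac{1}{\log T} \sum_{1 \le n \le T} \frac{1}{n^2 \| n \alpha \|^2} \]
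exists, and explained how to compute it.

\begin{thm}\label{quadthm}
If $\alpha_1, \dots, \alpha_r$ are quadratic irrationals, then $\sigma_T^2 \sim \sigma(P)^2 \log T$ with some $\sigma(P)>0$. If in addition the fields $\mathbb{Q}(\alpha_j)$ are pairwise distinct, then
\[ \sigma(P)^2 = \frac{c(\alpha_1) + \cdots + c(\alpha_r)}{4 \pi^4} . \]
\end{thm}

\noindent In the second case the limit law depends neither on the side lengths nor on the position of the origin. For example, every triangle around the origin with slopes $\sqrt{2}$, $\sqrt{3}$ and $(1+\sqrt{5})/2$ has
\[ \sigma(P)^2 = \frac{1}{24 \sqrt{2} \log (1+\sqrt{2})} + \frac{1}{12 \sqrt{3} \log (2+\sqrt{3})} + \frac{1}{30 \sqrt{5} \log \frac{1+\sqrt{5}}{2}} . \]

As in the moment computations of Beck \cite{BE2} and Borda \cite{BO}, we start from a Fourier expansion whose size is measured by the Diophantine sum in the definition of $c(\alpha)$. Its main terms form a finite union of lacunary series. Such a union need not be asymptotically Gaussian, as the example of Erd\H{o}s and Fortet \cite{KA} shows. The obstruction is that many pairs of frequencies may have the same nonzero difference; see Aistleitner and Berkes \cite{AB} for the precise criterion in the classical setting. Our main new tool, Proposition \ref{diffprop}, bounds the weight of these pairs for an arbitrary polygon by an elementary determinant argument. A second difficulty is that different sides might cancel each other. We exclude this by writing the Fourier coefficients as the jumps of a nonnegative step function.

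Section \ref{furthersec} contains the results on unbounded partial quotients, of which Theorem \ref{badthm} is a special case. The central limit theorems and the variance estimates are proved in Section \ref{distsec}, and the quadrilateral mentioned in the abstract is constructed in Section \ref{examplesec}.

\section{Further results}\label{furthersec}

\subsection{Unbounded partial quotients}

Let $a_k(\alpha)$ and $q_k(\alpha)$ be the partial quotients and the convergent denominators of $\alpha$. Put
\[ A_T := \max_{1 \le j \le r} \, \max_{\substack{k \ge 0 \\ q_k(\alpha_j) \le T}} a_{k+1}(\alpha_j), \qquad B_T^2 := \sum_{j=1}^r \sum_{\substack{k \ge 0 \\ q_k(\alpha_j) \le T}} a_{k+1}(\alpha_j)^2 . \]

\begin{thm}\label{mainthm}
Let the slopes of $P$ be arbitrary irrationals, and let $T \to \infty$ through any set along which
\begin{equation}\label{condition}
\frac{A_T^2 \log \log T}{B_T^2} \to 0 .
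\end{equation}
Then $B_T \ll \sigma_T \ll B_T$ for large $T$ in this set, and \eqref{CLT} holds along it.
\end{thm}

\noindent For badly approximable slopes $A_T \ll 1$ and $B_T^2 \asymp \log T$, so Theorem \ref{badthm} follows. Condition \eqref{condition} also holds for all $T \to \infty$ if every slope satisfies $a_k \ll k^{1/2-\varepsilon}$. It holds as well if one slope is Euler's number and the others are badly approximable, in which case $\sigma_T^2 \asymp (\log T / \log \log T)^3$.

\subsection{Failure of the Lindeberg condition as a criterion}

For a single rotation, Beck \cite[p.\ 247]{BE2} announced that the Lindeberg condition $A_T / B_T \to 0$ implies the central limit theorem; see also the discussion in \cite{BO}. The analogous statement for polygons is false, and the factor $\log \log T$ in \eqref{condition} cannot be replaced by any function of smaller order.

\begin{thm}\label{sharpthm}
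There is a convex quadrilateral around the origin, with irrational slopes, such that
\[ A_T^2 \log \log T \ll B_T^2 \qquad \textrm{for all large } T, \]
but $(R(t)-m_T)/s_T$ does not converge in distribution to the standard Gaussian for any choice of $m_T \in \mathbb{R}$ and $s_T>0$.
\end{thm}

\noindent We do not claim that \eqref{condition} is necessary for each individual polygon. We also leave open the rate of convergence in \eqref{CLT}, and the case of integer dilations.

\section{Distribution of the remainder}\label{distsec}

We write $\E$ for the mean over $t \in [0,T]$, and $\| f \|_2 = (\E |f|^2)^{1/2}$. Let $e(x)=e^{2 \pi i x}$, $A=A_T$, $B=B_T$ and
\[ \Delta := A^2 \log \log T . \]
We assume throughout that $T$ is large. We shall often use the following consequence of the Montgomery--Vaughan inequality \cite{MV}: if the real numbers $\omega_i$ are $c$-separated, then
\begin{equation}\label{sieve}
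\Big\| \sum_i c_i e(\omega_i t) \Big\|_2^2 \ll_c \sum_i |c_i|^2 .
\end{equation}

Let $v_1, \dots, v_r, v_{r+1}=v_1$ be the vertices in counterclockwise order. The side $[v_j,v_{j+1}]$ has slope $\alpha_j$, unit direction vector $\tau_j$, outer unit normal $\nu_j$, and distance $h_j=v_j \cdot \nu_j>0$ from the origin. Put $h=\min h_j$ and $\rho = \max |v_j|$. Unless stated otherwise, implied constants depend only on bounds for $r$, $1/h$, $\rho$, $\max |\alpha_j|$ and the reciprocals of the side lengths.

\subsection{Approximation by a trigonometric sum}

When a side $j$ is fixed, we describe $\xi=(m,n) \in \Z^2$ by the coordinates
\[ y = \xi \cdot \nu_j, \qquad \eta = \xi \cdot \tau_j = \pm \frac{m+n \alpha_j}{\sqrt{1+\alpha_j^2}} . \]
Let $\eta_0$ be the minimum of $h/(100 r \rho)$ and of the numbers $(1+\alpha_j^2)^{-1/2}/4$, and define
\[ \cS_j := \{ \xi \in \Z^2 \setminus \{0\} \, : \, |\eta| \le \eta_0 \}, \qquad \cZ_j := \{ \xi \in \cS_j \, : \, y>0, \ |n| \le T \} . \]
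On $\cS_j$ we have $|\xi| \asymp |y| \asymp |n|$ and $|m+n \alpha_j| = \| n \alpha_j \|$. Since $|n|=|y|/\sqrt{1+\alpha_j^2}+O(|\eta|)$, the weight
\begin{equation}\label{weight}
w(\xi) := \frac{1}{|n| \cdot \| n \alpha_j \|} \quad \textrm{satisfies} \quad w(\xi) \asymp \frac{1}{|y \eta|}, \quad w(\xi) = \frac{|y|}{|\xi|^2 |\eta|} + O \left( \frac{1}{y^2} \right) .
\end{equation}
Also $w(g \xi)=w(\xi)/g^2$ if $g \in \mathbb{N}$ and $g \xi \in \cS_j$.

For $x \in [v_j,v_{j+1}]$ we have $\xi \cdot x = h_j y + s \eta$ with $|s| \le \rho$. Hence
\begin{equation}\label{size}
\frac{h}{2} |\xi| \le |\xi \cdot x| \le \rho |\xi| \qquad \textrm{whenever } \xi \in \Z^2 \setminus \{ 0 \} \textrm{ and } |\eta| \le 2 \eta_0 ,
\end{equation}
and $\xi \cdot x$ has the sign of $y$. To each $\xi \in \cZ_j$ we attach the interval
\[ I(\xi) = [\omega^-(\xi), \omega^+(\xi)] := \{ \xi \cdot x \, : \, x \in [v_j,v_{j+1}] \} \subset (0,\infty) . \]
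Its length is $|v_{j+1}-v_j| \, |\eta| \le h/(50r)$. Applying \eqref{size} to differences, we see that the intervals attached to one side are at distance at least $h/3$ from each other.

\begin{prop}\label{approxprop}
We have $\| R-F \|_2 \ll A$, where
\[ F(t) := \frac{1}{2 \pi^2} \sum_{j=1}^r \sum_{\xi \in \cZ_j} w(\xi) \left( \cos (2 \pi \omega^-(\xi) t) - \cos (2 \pi \omega^+(\xi) t) \right) . \]
\end{prop}

\noindent The proof needs some estimates for the weights. The first is standard, and we include it for completeness.

\begin{lem}\label{diolem}
\begin{enumerate}
\item[(i)] We have $B^2 \gg \log T$, and
\[ A \asymp \max_j \max_{1 \le n \le T} \frac{1}{n \| n \alpha_j \|}, \qquad B^2 \asymp \sum_{j=1}^r \sum_{1 \le n \le T} \frac{1}{n^2 \| n \alpha_j \|^2} . \]
In particular, $w \ll A$ on $\cZ_j$, and $\sum_j \sum_{\xi \in \cZ_j} w(\xi)^2 \asymp B^2$.
\item[(ii)] For $0<X \le Y$,
\[ \sum_{\xi \in \cZ_j, \ X \le |\xi| \le Y} w(\xi)^2 \ll A^2 \left( 1+ \frac{\log (Y/X)}{\log (1+A)} \right) . \]
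\item[(iii)] Let $0<\theta \le 2$ and $X>0$. There are $O(1/\theta)$ primitive $\xi \in \cS_j$ with $X \le |\xi| \le 2X$ and $w(\xi) \ge \theta$. The primitive $\xi \in \cZ_j$ with $w(\xi) \le \theta$ contribute $O(\theta \log T)$ to $\sum w(\xi)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha=\alpha_j$. The points $n \alpha$, $0 \le n <q_{k+1}$, are $1/(2q_{k+1})$-separated modulo $1$. Therefore on the range $q_k \le n <q_{k+1}$ the numbers $1/(n \| n \alpha \|)$ are $O(a_{k+1})$, and their squares sum to $O(a_{k+1}^2)$. The value at $n=q_k$ is at least $a_{k+1}$. The inequality $q_{k+1} \le (1+a_{k+1}) q_k$ gives $B^2 \gg \log T$. The integers $n \le T$ which do not come from $\cZ_j$ have $\| n \alpha \| \gg 1$, so they contribute $O(1)$ to the sum of squares. This proves (i).

For (ii), consider the $k$ for which $[q_k,q_{k+1})$ meets the relevant range of $|n|$. Discard the first two and the last of them, at a cost of $O(A^2)$. Since $q_{k+1} \ge (1+a_{k+1}) q_{k-1}$, the others satisfy $\sum \log (1+a_{k+1}) \ll 1+\log (Y/X)$. Now use $a^2 \le A^2 \log (1+a)/\log (1+A)$ for $1 \le a \le A$.

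The vectors counted in (iii) lie in a rectangle centered at $0$ of area $O(1/\theta)$. If the lattice points of this rectangle are collinear, then at most two of them are primitive. Otherwise there are $O(1/\theta)$ of them by Pick's formula. The last claim follows by summing over dyadic ranges of $|\xi|$ and $w(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approxprop}]
We first observe that
\begin{equation}\label{box}
\textrm{every translate of } \{ |y| \le T, \ |\eta| \le 1/T \} \textrm{ contains } O(A) \textrm{ lattice points.}
\end{equation}
Indeed, cut it into $O(A/c^2)$ boxes of size $cT \times c/(AT)$. Two lattice points in one of these would differ by a vector in $\pm \cZ_j$ of weight $\gg A/c^2$, which is impossible if $c$ is a small constant.

Let $\varphi \ge 0$ be a smooth even function of integral $1$, supported in the unit disc. Convolution with $T^2 \varphi (Tx)$ changes the indicator of $tP$ only within distance $1/T$ of the boundary. For $t \le T$ this region contains $O(A)$ lattice points, by \eqref{box} rotated through a right angle. Poisson summation and the divergence theorem thus give
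\[ R(t) = \sum_{j=1}^r \sum_{\xi \neq 0} \widehat{\varphi}(\xi/T) f_j(\xi,t) + O(A), \qquad f_j(\xi,t) := \frac{y \left( e(t \xi \cdot v_j) - e(t \xi \cdot v_{j+1}) \right)}{4 \pi^2 |\xi|^2 \eta} . \]
As $f_j(\xi,t) \ll T/|\xi|$, the series converge uniformly. Fix $j$.

Let $l \ge 1$, and consider the $\xi$ with $l \eta_0 < \eta \le (l+1) \eta_0$. At either endpoint $v$ their frequencies $\xi \cdot v$ are $h/2$-separated by \eqref{size}. Their coefficients are $O(1/(l |\xi|))$, and $\sum |\xi|^{-2} \ll 1/l$. By \eqref{sieve} they contribute $O(l^{-3/2})$ in $L^2$. Negative $\eta$ are treated in the same way, so all $\xi \not\in \cS_j$ together contribute $O(1)$.

Next, divide the $\xi \in \cS_j$ with $|n|>T$ into the sets
\[ (i-1)T < |y| \le iT, \qquad l/T \le |\eta| < (l+1)/T \qquad (i \ge 1, \ l \ge 0). \]
Each set has $O(A)$ elements, and on it $|\xi| \gg iT$ and $\widehat{\varphi}(\xi/T) \ll 1/i$. The sets with $l=0$ contribute $\ll \sum_i A/i^2 \ll A$ pointwise. For $l \ge 1$ the coefficients are $O(1/(il))$, so these sets contribute $O(\sqrt{A})$ in $L^2$ by \eqref{sieve}.

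It remains to consider $\xi \in \pm \cZ_j$. By \eqref{sieve} and Lemma \ref{diolem}~(ii) on dyadic ranges, replacing $\widehat{\varphi}(\xi/T)$ by $1$ causes a mean square error $\ll \sum w(\xi)^2 |\xi|^2/T^2 \ll A^2$. By \eqref{weight}, replacing $|y|/(|\xi|^2|\eta|)$ by $w(\xi)$ causes an error $O(1)$. Finally, combine $\xi$ with $-\xi$, and note that $\xi \cdot v_j$ is the left endpoint of $I(\xi)$ exactly when $\eta>0$.
\end{proof}

Let $\Omega$ be the set of triples $u=(j,\xi,v)$ with $\xi \in \cZ_j$ and $v \in \{ v_j, v_{j+1} \}$. Put $\omega_u = \xi \cdot v$ and $c_u = \pm w(\xi)/(2 \pi^2)$, with the plus sign at the left endpoint of $I(\xi)$. For $U \subseteq \Omega$ let
\[ F_U(t) := \sum_{u \in U} c_u \cos (2 \pi \omega_u t) , \]
so that $F=F_{\Omega}$. The set $\Omega$ consists of $2r$ families of separated frequencies, so
\begin{equation}\label{bessel}
\| F_U \|_2^2 \ll \sum_{u \in U} c_u^2 .
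\end{equation}

Given an integer $K \ge 3$, let $\cZ_j^K$ consist of those $g \xi \in \cZ_j$ for which $1 \le g \le K$, $\xi$ is primitive and $w(\xi) \ge 1/K$. Let $\Omega_K \subseteq \Omega$ be the corresponding set of triples. We have $|y \eta| \ll K^3$ on $\cZ_j^K$. By Lemma \ref{diolem}~(iii), the set $\Omega_K$ has $O_K(1)$ frequencies in each dyadic range, and
\begin{equation}\label{truncation}
\sum_{u \in \Omega \setminus \Omega_K} c_u^2 \ll \frac{B^2}{K^3} + \frac{\log T}{K} \ll \frac{B^2}{K}, \qquad \textrm{hence} \quad \| R-F_{\Omega_K} \|_2 \ll A + \frac{B}{\sqrt{K}} .
\end{equation}

\subsection{Differences of frequencies}

\begin{prop}\label{diffprop}
For every $D>0$,
\[ \sum_{\substack{u,u' \in \Omega_K, \ 2^{-K} \le \omega_u / \omega_{u'} \le 2^K \\ D < |\omega_u - \omega_{u'}| \le 2D}} |c_u c_{u'}| \ll_K \Delta . \]
\end{prop}

\begin{proof}
Here implied constants may depend on $K$. Fix the sides and the endpoints in $u=(j,\xi,v)$ and $u'=(j',\xi',v')$, and call $(\xi,\xi')$ a solution if $(u,u')$ occurs in the sum. Solutions satisfy $|\xi| \asymp |\xi'| \gg \max \{ D,1 \}$. Each $\xi$ and each $\xi'$ belongs to $O(1)$ solutions.

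Put $X_0 = CA \max \{ D,1 \}$, where $C$ is a large constant to be chosen. By Lemma \ref{diolem}~(ii) and $2ww' \le w^2+w'^2$, the solutions with $|\xi| \le 4X_0$ contribute $O_C(A^2)$. Let $X_1=4X_0$ and $X_{i+1}=X_i (X_i/X_0)^{1/2}$. Then $\log (X_i/X_0) = (3/2)^{i-1} \log 4$, so $O(\log \log T)$ windows $X_i \le |\xi| \le X_{i+1}$ cover all other solutions. Each solution contributes $O(A^2)$. It therefore suffices to show that there are $O(1)$ solutions in a window
\[ X \le |\xi| \le MX, \qquad M^2 = X/X_0 \ge 4 . \]

Let $\kappa \ll 1$ be an upper bound for $|y \eta|$ on $\cZ_j^K$, and let $L = 100+K+200 \kappa$. If the window contains more than a certain constant number of solutions, then we can choose five of them such that the coordinate $y$ of $\xi$ increases at least $L$-fold at each step. Let $(y,\eta)$, $(\tilde{y},\tilde{\eta})$, $(\hat{y},\hat{\eta})$ be the coordinates of three consecutive ones. The first two vectors are not parallel, because $L>K$. Hence
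\[ 1 \le |y \tilde{\eta} - \tilde{y} \eta| \le \kappa/L + \tilde{y} |\eta| , \]
so $|\eta| \ge 1/(2 \tilde{y})$. It follows that $|\hat{\eta}| \le \kappa/(L \tilde{y}) \le |\eta|/100$. Keeping the first, third and fifth solutions, we obtain $(\xi_i,\xi_i')$, $i=1,2,3$, with
\[ y_{i+1} \ge 100 y_i, \qquad |\eta_{i+1}| \le |\eta_i|/100 \qquad (i=1,2). \]

The integers $b_1=\det (\xi_2,\xi_3)$, $b_2=\det (\xi_3,\xi_1)$, $b_3=\det (\xi_1,\xi_2)$ satisfy $\sum b_i \xi_i=0$. With $Y=y_3 |\eta_1| \ll M$ we have
\[ Y/2 \le |b_2| \le 2Y, \qquad |b_1|, |b_3| \le Y/50 . \]
Consider the lattice vector $\zeta = \sum b_i \xi_i'$. Then
\[ \zeta \cdot v' = \sum_{i=1}^3 b_i \left( \xi_i' \cdot v' - \xi_i \cdot v \right) , \]
and each bracket has modulus in $(D,2D]$. The middle term exceeds the other two together in modulus, so $\zeta \neq 0$. Moreover,
\[ |\zeta \cdot v'| \ll MD, \qquad |\zeta \cdot \tau_{j'}| \ll M/X \le 1/C . \]
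These implied constants do not depend on $C$. For large $C$ we thus have $\zeta \in \cS_{j'}$, and \eqref{size} gives $|\zeta| \ll MD \le X/C \ll T/C$. So $\zeta \in \pm \cZ_{j'}$ for large $C$, and Lemma \ref{diolem}~(i) yields
\[ \frac{1}{A} \ll |\zeta| \, |\zeta \cdot \tau_{j'}| \ll \frac{M^2 D}{X} = \frac{D}{X_0} \le \frac{1}{CA} . \]
This is a contradiction once $C$ is large enough.
\end{proof}

\subsection{The variance}

For $U \subseteq \Omega_K$ define
\[ V(U) := \frac{1}{2} \sum_{u,u' \in U} c_u c_{u'} \left( 1-T |\omega_u - \omega_{u'}| \right)_+ . \]

\begin{lem}\label{varlem}
We have $\| F_U \|_2^2 = V(U)+O_K(\Delta)$ for all $U \subseteq \Omega_K$.
\end{lem}

\begin{proof}
Expand $F_U^2$ into cosines with the frequencies $\delta = \omega_u \pm \omega_{u'}$, and use
\[ \E \cos (2 \pi \delta t) - (1-T|\delta|)_+ \ll \min \{ T|\delta|, 1/(T |\delta|) \} . \]
For the differences with $1/2 \le \omega_u/\omega_{u'} \le 2$, apply Proposition \ref{diffprop} to each dyadic range of $|\delta|$. The total error is $O_K(\Delta)$. In all other cases $|\delta| \ge \max \{ \omega_u, \omega_{u'} \}/2 \gg 1$, and the total error is $\ll_K (A^2/T) \sum_{i \ge 0} (i+1) 2^{-i}$.
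\end{proof}

\begin{lem}\label{lowerlem}
We have $V(\Omega_K) \ge cB^2 - O(A^2 + B^2/K)$, where $c>0$ and the implied constant are independent of $K$.
\end{lem}

\begin{proof}
Consider the nonnegative step function
\[ G(x) := \sum_{j=1}^r \sum_{\xi \in \cZ_j^K} w(\xi) \mathbf{1}_{[\omega^-(\xi),\omega^+(\xi))}(x) , \]
and let $G^*(x)=G(x)-G(x-1/T)$. Then $G^*(x)$ is $2 \pi^2$ times the sum of the $c_u$ over $u \in \Omega_K$ with $x-1/T<\omega_u \le x$. Therefore
\begin{equation}\label{jumps}
T \int_{\mathbb{R}} G^*(x)^2 \, \mathrm{d}x = 8 \pi^4 V(\Omega_K) .
\end{equation}

Take $\xi \in \cZ_j^K$ such that $I(\xi)$ has length at least $1/T$. Put $\omega = \omega^-(\xi)$ and $J(\xi)=[\omega-h/4, \omega+1/T]$. As $J(\xi)$ is shorter than $h/3$, it meets at most one interval from each side. These have total length at most $h/50$, so $G$ vanishes on a subinterval of $[\omega-h/4,\omega]$ of length greater than $1/T$.

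Let $x \in [\omega,\omega+1/T)$. Then $G(x) \ge w(\xi)$, while $G(x-k/T)=0$ for some $k \ge 1$ with $x-k/T \in J(\xi)$. Thus $w(\xi) \le \sum_{i=0}^{k-1} G^*(x-i/T)$, and at most $2r$ terms of this sum are nonzero. Apply the Cauchy--Schwarz inequality and integrate over $x$ to get
\[ w(\xi)^2 \le 2rT \int_{J(\xi)} G^*(x)^2 \, \mathrm{d}x . \]
No point belongs to more than $r$ of the intervals $J(\xi)$. By \eqref{jumps}, the sum of $w(\xi)^2$ over all such $\xi$ is therefore $O(V(\Omega_K))$.

If $I(\xi)$ has length at most $1/T$, then $|\eta| \ll 1/T$, and so $T/A \ll |\xi| \ll T$. By Lemma \ref{diolem}~(ii),
\begin{equation}\label{short}
\sum_{\xi \in \cZ_j, \ |I(\xi)| \le 1/T} w(\xi)^2 \ll A^2 .
\end{equation}
The claim now follows from Lemma \ref{diolem}~(i) and \eqref{truncation}.
\end{proof}

\subsection{Central limit theorem}

We use the product method of Salem and Zygmund \cite{SZ}; see also McLeish \cite{ML}. The following version allows a nonconstant limit of the sum of squares, which we need in Section \ref{examplesec}.

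\begin{lem}\label{SZlem}
Let $T \to \infty$ along a sequence. For each $T$, let $W_1, W_2, \dots$ be finitely many real linear combinations of functions $\cos (2 \pi \omega t)$, $\omega>0$. Let $\omega_i^{\min}$ and $\omega_i^{\max}$ be the extreme frequencies of $W_i$. Assume that
\begin{enumerate}
\item[(a)] $\max_i \sup_{\mathbb{R}} |W_i| \to 0$ and $\sum_i \sup_{\mathbb{R}} |W_i|^2 \ll 1$;
\item[(b)] $\min_i \big( \omega_i^{\min} - \sum_{l<i} \omega_l^{\max} \big) \to \infty$;
\item[(c)] $\| \sum_i W_i^2 - Q \|_2 \to 0$ with a fixed trigonometric polynomial $Q \ge 0$ of period $1$.
\end{enumerate}
Then for every $\lambda \in \mathbb{R}$,
\[ \E \exp \Big( i \lambda \sum_l W_l \Big) \to \int_0^1 e^{-\lambda^2 Q(x)/2} \, \mathrm{d}x . \]
\end{lem}

\begin{proof}
By (a), the product $\Pi = \prod_l (1+i \lambda W_l)$ is bounded on $\mathbb{R}$, uniformly in $T$. Using $e^{ix}=(1+ix) \exp (-x^2/2+O(|x|^3))$ for small $x$, together with (a) and (c), we get
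\[ \E \exp \Big( i \lambda \sum_l W_l \Big) = \E \big( \Pi e^{-\lambda^2 Q/2} \big) + o(1). \]
By (b), the smallest modulus of a frequency of $\Pi-1$ tends to infinity. Hence
\[ \int_{\mathbb{R}} (\Pi(t)-1) p(t) g(t/T) \, \mathrm{d}t=0 \]
for large $T$, whenever $p$ is a fixed trigonometric polynomial and $g \in L^1(\mathbb{R})$ is a fixed function with compactly supported Fourier transform. Such $p$ approximate $e^{-\lambda^2 Q/2}$ uniformly, and such $g$ approximate $\mathbf{1}_{[0,1]}$ in $L^1$. Thus $\E ((\Pi-1) e^{-\lambda^2 Q/2}) \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By assumption $\Delta = o(B^2)$. Proposition \ref{approxprop} and \eqref{bessel} give $\sigma_T \ll B$. Formula \eqref{truncation} and Lemmas \ref{varlem} and \ref{lowerlem}, with a large fixed $K$, give $\sigma_T \gg B$. After passing to a subsequence we may assume that $\sigma_T/B \to s>0$.

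Now fix any $K \ge 3$. Delete from $\Omega_K$ the terms with $\omega_u \le \log T$. They contribute $O(\Delta)$ to $\sum c_u^2$ by Lemma \ref{diolem}~(ii). Sort the other terms by the residue of $\lfloor \log_2 \omega_u \rfloor$ modulo $K$, and delete two cyclically consecutive classes which together contribute $O(B^2/K)$. The remaining set $U$ satisfies
\begin{equation}\label{RFU}
\| R-F_U \|_2 \ll B/\sqrt{K} + \sqrt{\Delta}
\end{equation}
with an implied constant independent of $K$.

The set $U$ splits into nonempty blocks $U_1, U_2, \dots$, whose frequencies lie in intervals $[2^l, 2^{l+K-2})$ with increasing values of $l$ in one residue class modulo $K$. Let $W_i=F_{U_i}/B$. Each block has $O_K(1)$ terms, so condition (a) of Lemma \ref{SZlem} holds. Condition (b) holds because $\sum_{l<i} \omega_l^{\max} \le \omega_i^{\min}/2$ and $\omega_i^{\min}>\log T$.

To verify (c), expand
\[ B^2 \sum_i W_i(t)^2 = \sum_{\delta \ge 0} \beta_{\delta} \cos (2 \pi \delta t) . \]
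Here $\delta$ runs through the numbers $|\omega_u \pm \omega_{u'}|$ with $u,u'$ in the same block. Only $O_K(1)$ of the sums $\omega_u + \omega_{u'}$ lie in a given dyadic range. Proposition \ref{diffprop} thus gives
\begin{equation}\label{beta}
\sum_{\delta} |\beta_{\delta}| \ll_K B^2, \qquad \sum_{D<\delta \le 2D} |\beta_{\delta}| \ll_K \Delta \quad \textrm{for all } D>0 .
\end{equation}
Frequencies from different blocks are more than $1/T$ apart, so $V(U)=\sum_{\delta} \beta_{\delta} (1-T \delta)_+$. For $0 \le t \le T$ it follows that
\[ \sum_{\delta \le 1/T} \beta_{\delta} \cos (2 \pi \delta t) - V(U) \ll \sum_{\delta \le 1/T} |\beta_{\delta}| T \delta \ll_K \Delta . \]
The other terms satisfy
\[ \Big\| \sum_{\delta >1/T} \beta_{\delta} \cos (2 \pi \delta t) \Big\|_2^2 \ll \sum_{\delta, \delta'>1/T} |\beta_{\delta} \beta_{\delta'}| \min \left\{ 1, \frac{1}{T|\delta-\delta'|} \right\} \ll_K B^2 \Delta . \]
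For the last step, fix $\delta$ and use \eqref{beta} on dyadic ranges of $\delta'$. The range $\delta/2<\delta' \le 2 \delta$ gives $O_K(\Delta)$, the larger $\delta'$ give $O_K(\Delta/(T \delta))$, and the smaller ones give $O_K(\Delta \log (2T \delta)/(T \delta))$.

We have shown that $\| \sum_i W_i^2 - V(U)/B^2 \|_2 \to 0$. By Lemma \ref{varlem} and \eqref{RFU},
\[ V(U)/B^2 = s^2+O(K^{-1/2})+o(1). \]
Apply Lemma \ref{SZlem} with constant $Q$ on every subsequence along which $V(U)/B^2$ converges. Together with \eqref{RFU} this gives
\[ \limsup \left| \E e^{i \lambda R/B} - e^{-\lambda^2 s^2/2} \right| \ll_{\lambda} K^{-1/2} . \]
Letting $K \to \infty$ completes the proof.
\end{proof}

\subsection{Quadratic slopes}

\begin{proof}[Proof of Theorem \ref{quadthm}]
In this proof constants may depend on $P$. We have $A \ll 1$ and $B^2 \asymp \log T$. By \eqref{truncation} and Lemma \ref{varlem},
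\begin{equation}\label{sigmaV}
\frac{\sigma_T^2}{\log T} = \frac{V(\Omega_K)}{\log T} + O(K^{-1/2}) + o(1) .
\end{equation}
For the first claim it thus suffices to show that $V(\Omega_K)/\log T$ converges for each $K$. Positivity of the limit of $\sigma_T^2/\log T$ follows from Theorem \ref{badthm}.

By the theory of Pell's equation, there is $\Gamma_j \in \mathrm{SL}_2(\Z)$ with $\Gamma_j \nu_j = \gamma_j \nu_j$, where $\gamma_j>1$ is a unit of $\mathbb{Q}(\alpha_j)$. It preserves the quadratic form $(m+n \alpha_j)(m+n \overline{\alpha}_j)$, where the bar denotes algebraic conjugation. This form is $O_K(1)$ on $\cZ_j^K$, so these sets lie in finitely many $\Gamma_j$-orbits, independently of $T$.

Along an orbit $\Gamma_j^k \xi$ the coordinate $\eta$ is a constant multiple of $\gamma_j^{-k}$, and every linear form is a linear combination of $\gamma_j^{k}$ and $\gamma_j^{-k}$. In particular, $1/w$ is eventually of the form $C_1+C_2 \gamma_j^{-2k}$ with $C_1>0$. Hence, apart from the cutoff $|n| \le T$, membership in $\cZ_j^K$ is eventually constant along the orbit. Up to $O_K(1)$ terms, $\Omega_K$ is therefore a union of finitely many sequences $u_k$, $0 \le k \le \log T/\log \gamma$, with
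\[ \omega_{u_k} = a \gamma^k + b \gamma^{-k}, \qquad a>0, \]
and with convergent coefficients $c_{u_k}$. After splitting into subprogressions, we may assume that any two of the bases $\gamma$ are equal or multiplicatively independent.

Consider the contribution of two such sequences to $V(\Omega_K)$. It comes from the pairs with $|\omega_{u_k}-\omega_{u'_l}| \le 1/T$, and each $k$ has $O(1)$ partners $l$. If $\gamma$ and $\gamma'$ are multiplicatively independent, then such a pair satisfies
\[ \left\| \frac{k \log \gamma + \log (a/a')}{\log \gamma'} \right\| \ll \gamma^{-k} . \]
By Weyl's equidistribution theorem these $k$ have density zero, so the contribution is $o(\log T)$.

If $\gamma=\gamma'$, then for large $k$ we must have $a \gamma^k=a' \gamma^l$. This fixes $l-k$, and then $\omega_{u_k}-\omega_{u'_l}=b'' \gamma^{-k}$ with a constant $b''$. If $b'' \neq 0$, only $O(1)$ values of $k$ contribute. If $b''=0$, the contribution divided by $\log T$ converges. This proves the first claim.

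If the fields are distinct, then the bases belonging to different sides are multiplicatively independent. Two frequencies from the same side can be within $1/T$ only if they belong to the same $\xi$. By \eqref{short}, such pairs with $u \neq u'$ contribute $O(1)$. Thus
\[ V(\Omega_K) = \frac{1}{2} \sum_{u \in \Omega_K} c_u^2 + o(\log T) = \frac{1}{4 \pi^4} \sum_{j=1}^r \sum_{\xi \in \cZ_j^K} w(\xi)^2 + o(\log T) . \]
The formula for $\sigma(P)^2$ follows from \eqref{truncation} and \eqref{sigmaV} as $K \to \infty$.
\end{proof}

\section{A quadrilateral without a central limit theorem}\label{examplesec}

We prove Theorem \ref{sharpthm} for the kite with vertices
\[ (1/\alpha,0), \quad (0,1), \quad (-1/\beta,0), \quad (0,-1), \]
where $\alpha \in (1/3,1/2)$ and $\beta \in (1/5,1/4)$ will be constructed. Its slopes are $\pm \alpha$ and $\pm \beta$. By Lemma \ref{diolem}~(i), the signs affect $A_T$ and $B_T$ only by bounded factors. For this family of polygons the implied constants in Proposition \ref{approxprop}, Lemma \ref{diolem} and \eqref{bessel} are absolute. We shall arrange that many convergent denominators of $\alpha$ and $\beta$ differ by exactly $1$, in imitation of the Erd\H{o}s--Fortet example.

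\subsection{Construction of the slopes}

\begin{lem}\label{steerlem}
Let $[0;a_1,\dots,a_k]$ have denominator $q_k \le X$, and let $Z=X^5$. For all but $o(Z)$ integers $Y \in [Z,2Z]$, uniformly as $X \to \infty$, there is an extension $[0;a_1,\dots,a_l]$ with $l$ even, $q_l=Y$, and $a_i \le (\log Z)^2$ for $k<i \le l$.
\end{lem}

\begin{proof}
The numbers $[0;a_1,\dots,a_k,x]$, $x>1$, form an interval $I$ of length $|I| \asymp q_k^{-2}$. For each $Y \in [Z,2Z]$ the number of reduced fractions $p/Y \in I$ is
\[ \phi(Y) |I| + O(\sqrt{Y}) \gg Z|I|/\log \log Z , \]
where $\phi$ is Euler's function. Each of these fractions has an expansion of even length which extends the given one. Call it bad if one of the new partial quotients exceeds $L=(\log Z)^2$.

A bad fraction has a convergent $c/b$ in the closure of $I$ with $q_k \le b \le 2Z$ and
\[ 0<|pb-cY| \le 2Z/(Lb) . \]
Given $c/b$ and the value of $pb-cY$, the residue of $Y$ modulo $b$ is determined. So each $c/b$ accounts for $O(Z^2/(Lb^2))$ bad fractions. For $b_0 \ge q_k$, the closure of $I$ contains $O(b_0^2|I|)$ reduced fractions with $b_0 \le b<2b_0$. Hence there are $O(Z^2 |I|/\log Z)$ bad fractions altogether. Consequently, only $O(Z \log \log Z/\log Z)$ values of $Y$ have all their fractions bad.
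\end{proof}

Fix a large integer $\Lambda$, to be chosen at the end. Begin the expansions of $\alpha$ and $\beta$ with the partial quotients $2$ and $4$ respectively, followed by a run of $1$'s which is long enough in terms of $\Lambda$. We extend both expansions in rounds. At the start of a round, let $X_0$ be the larger of the two current denominators, and let $d \le X_0$ be the largest partial quotient used so far. Put
\[ s = \lceil \log \log X_0 \rceil, \qquad N = \Lambda s, \qquad H = 2^{30N} d . \]
The round consists of two steps.

\emph{Step 1.} Append to both expansions $s$ copies of $2d$, then $s$ copies of $4d$, and so on, ending with $s$ copies of $H$. Let $X_1 \ge H$ be the larger of the new denominators. Then $\log X_1 \ll_{\Lambda} s^2 \log X_0$, so $\log \log X_1 \le 2s$.

\emph{Step 2.} Put $X_{i+1}=X_i^7$, and repeat the following for $i=1,\dots,N$. Both current denominators are at most $X_i$. By Lemma \ref{steerlem} there is $Y_i \in [X_i^5, 2X_i^5)$ such that the expansions can be extended to even length with denominators $Y_i$ and $Y_i+1$ respectively, using partial quotients at most $(5 \log X_i)^2$. Do this, and then append $H$ to both. We call these last partial quotients special. The new denominators are at most $X_{i+1}$.

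Note that $\log \log X_{i+1} \le 2s+2i \le 4N$. The nonspecial partial quotients in Step 2 are at most $e^{8N}<H$, and there are $O(e^{4N})$ of them. There are $O(e^s)$ partial quotients before the round, each at most $d$. Therefore, up to the end of the round,
\begin{equation}\label{rest}
\begin{split} &\textrm{the squares of all partial quotients, except the special ones} \\ &\textrm{of this round, sum to } O(sH^2) , \end{split}
\end{equation}
with an absolute implied constant.

We check that $A_T^2 \log \log T \ll B_T^2$. It suffices to show that in each expansion
\[ a_1^2+\cdots +a_k^2 \gg \max_{i \le k} a_i^2 \cdot \log \log q_k \]
from the second round on. At the end of a round the sum is at least $NH^2$, the maximum is $H^2$, and $\log \log q_k \le 4N$. So at the start of the next round the sum is at least $sd^2/5$, with the new values of $s$ and $d$. During Step 1 the sum remains $\gg s \max a_i^2$, while $\log \log q_k \le 2s$. During stage $i$ of Step 2 the sum is at least $(s+i-1)H^2$, the maximum is $H^2$, and $\log \log q_k \le 2s+2i$. This proves the required inequality.

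\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
In each round take $T=Y_N$, and let $K=\Lambda$. For $1 \le i<N$ we collect the terms of $F$ with $|n|=gY_i$ on the sides of slope $\pm \alpha$, and with $|n|=g(Y_i+1)$ on the sides of slope $\pm \beta$, where $1 \le g \le K$. Convergents of even index are smaller than their limit, and mirror image sides give equal contributions. The sum of these terms is therefore
\[ \begin{split} F_i(t) = \frac{1}{\pi^2} \sum_{g=1}^K \frac{1}{g^2} \Big( & w_i \big( \cos (2 \pi g (Y_i-\varepsilon_i) t) - \cos (2 \pi g Y_i t) \big) \\ + \, & w_i' \big( \cos (2 \pi g (Y_i+1-\varepsilon_i') t) - \cos (2 \pi g (Y_i+1) t) \big) \Big) , \end{split} \]
where $w_i, w_i' = H+O(1)$ and
\[ \varepsilon_i = \frac{\| Y_i \alpha \|}{\alpha} = \frac{1+O(1/H)}{\alpha H Y_i}, \qquad \varepsilon_i' = \frac{\| (Y_i+1) \beta \|}{\beta} = \frac{1+O(1/H)}{\beta H Y_i} . \]

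We estimate the remaining terms of $F$. By Legendre's theorem, a primitive vector of weight greater than $2$ comes from a convergent. The other primitive vectors and their multiples contribute $O(\log T)=O(H^2)$ to $\sum w^2$, by Lemma \ref{diolem}~(iii). The multiples with $g>K$ of the convergents used in $F_1, \dots, F_{N-1}$ contribute $O(NH^2/K^3)$. By \eqref{rest}, all other convergents and their multiples contribute $O(sH^2)$. Since $A \ll H$, Proposition \ref{approxprop} and \eqref{bessel} give
\begin{equation}\label{exampleapprox}
\Big\| R - \sum_{i<N} F_i \Big\|_2^2 \ll \frac{NH^2}{\Lambda}
\end{equation}
with an absolute implied constant.

We apply Lemma \ref{SZlem} to $W_i=F_i/(H \sqrt{N})$. Conditions (a) and (b) hold, since $N, Y_1 \to \infty$ and $Y_{i+1} \ge Y_i^5$. Expanding the square gives
\[ F_i^2 = H^2 Q_K + E_i + O(H), \qquad Q_K(t) := \frac{1}{\pi^4} \sum_{g=1}^K \frac{2+\cos (2 \pi g t)}{g^4} . \]
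The constant term of $Q_K$ comes from the diagonal, and $\cos (2 \pi g t)$ comes from the pair of frequencies $gY_i$, $g(Y_i+1)$. The function $E_i$ consists of $O_K(1)$ cosines with coefficients $O(H^2)$. Each of its frequencies is either $\asymp_K Y_i$, or one of
\[ g \varepsilon_i, \quad g \varepsilon_i', \quad g(1+\varepsilon_i), \quad g(1-\varepsilon_i'), \quad g(1+\varepsilon_i-\varepsilon_i') . \]
As $1/\beta-1/\alpha>1$, each number in this list is at distance $\asymp_K 1/(HY_i)$ from the nearest integer. Hence for $i<i'<N$ the frequencies of $E_i$ and $E_{i'}$ differ by $\gg_K 1/(HY_i) \ge Y_{N-1}^{-2}$. Since $T \ge Y_{N-1}^5$, this yields $\E (E_i E_{i'}) = o(H^4)$ uniformly in $i<i'$. Therefore
\[ \Big\| \sum_{i<N} E_i \Big\|_2^2 \ll_K NH^4 + o(N^2H^4) = o(N^2 H^4), \]
and condition (c) holds with $Q=Q_K$.

Thus $\sum_{i<N} F_i/(H \sqrt{N})$ converges in distribution to the law $\mu_K$ with characteristic function $\int_0^1 e^{-\lambda^2 Q_K(x)/2} \, \mathrm{d}x$. As $K \to \infty$, these laws converge to the law $\mu$ defined in the same way from $Q_{\infty}=\lim Q_K$. The function $Q_{\infty}$ is not constant, so the fourth moment $3 \int_0^1 Q_{\infty}^2$ of $\mu$ is larger than three times its squared variance. Hence $\mu$ is at positive L\'evy distance from the closed set of all Gaussian laws, point masses included.

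The law $\mu$ does not depend on $\Lambda$. By \eqref{exampleapprox}, we can therefore fix $\Lambda$ so large that no limit law of $R/(H \sqrt{N})$ along $T=Y_N$ is Gaussian or a point mass. Such limit laws exist, because the second moments are bounded. If $(R-m_T)/s_T$ converged to the standard Gaussian, then by the convergence of types theorem each of them would be Gaussian or a point mass. This contradiction finishes the proof.
\end{proof}

\end{document}
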